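\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Det}{\operatorname{Det}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\hat{\widehat}
\def\tilde{\widetilde}

\begin{document}

\title[Complex transmission eigenvalues]{The distribution of transmission eigenvalues in the complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
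We study the transmission eigenvalues $\lambda_j=k_j^m$ of an elliptic operator of order $m$ with constant coefficients, perturbed by a bounded, uniformly positive potential on a Lipschitz domain. We show that the mean value of $|\Im k_j|$ over $|k_j|\le r$ is asymptotic to an explicit multiple of $\log r$, which does not depend on the potential. For the Laplacian the factor is the reciprocal of the mean chord length. Hence the transmission eigenvalues determine the surface area of the scatterer, and they distinguish a ball from all other shapes, even if the potential is unknown. For the Laplacian with a smooth potential we bound the whole distribution of the imaginary parts in terms of the billiard in the domain. If the billiard is ergodic, almost all eigenvalues accumulate along two logarithmic curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with outer unit normal $\nu$, and let $V\in L^\infty(\Omega)$ be real with $\operatorname{ess\,inf}V>0$. Let $P_0(D)$, $D=-i\nabla$, be a differential operator of order $m\ge2$ with constant real coefficients, whose principal symbol $p(\xi)$ is positive for $\xi\neq0$. A number $\lambda\in\C$ is a \emph{transmission eigenvalue} if the \emph{interior transmission problem}
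\begin{equation}\label{ITP}
\begin{aligned}
(P_0-\lambda)v=0\quad&\text{in}\quad\Omega,\\
(P_0+V-\lambda)w=0\quad&\text{in}\quad\Omega,\\
v-w\in H^m_0(\Omega)&
\end{aligned}
\end{equation}
has a solution $(v,w)\ne0$. Hitrik, Krupchyk, Ola and P\"aiv\"arinta \cite[Section 3]{HKOP1} showed that the transmission eigenvalues form a discrete set, and that they are the points where the Fredholm family
\begin{equation}\label{pencil}
(P_0+V-\lambda)\frac1V(P_0-\lambda):H^m_0(\Omega)\to H^{-m}(\Omega)
\end{equation}
is not invertible. We denote them by $\lambda_j$, repeated according to their algebraic multiplicities for the family \eqref{pencil}, see \cite{GS}. We write $k_j=\lambda_j^{1/m}$ for the principal root.

Transmission eigenvalues go back to Colton and Monk \cite{CM}. The real ones include the energies at which some incident wave is not scattered, and a basic motivation for their study is the information they contain about the scatterer, see the survey \cite{CV}. Real eigenvalues were constructed in \cite{PS,CGH}. The problem is not self-adjoint, however, and the authors of \cite{HKOP1} asked how its eigenvalues are distributed in the complex plane.

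Most later work concerns the acoustic problem, where the potential is proportional to $\lambda$. Regions free of eigenvalues were found in \cite{HKOP2,Vo}, elliptic operators of higher order were treated in \cite{HKOP3}, and Weyl laws were proved in \cite{Ro,PV,NN}. These results count the eigenvalues and bound their imaginary parts from above. As far as we know, the actual size of the imaginary parts has been found only when the problem reduces to ordinary differential equations, see \cite{LC,Sy,Xu}. For instance, if $P_0=D^2$ and $V$ is constant on an interval of length $L$, the eigenvalue equation is $\sin kL=\pm kL$ to leading order, which gives $|\Im k|\sim L^{-1}\log|k|$.

In this paper we find the corresponding law for \eqref{ITP} in every dimension, without any symmetry. Set
\begin{equation}\label{consts}
c_0=\frac{2\,|\Omega|\,|\{p\le1\}|}{(2\pi)^n},\qquad
c_1=\frac{1}{2(2\pi)^{n-1}}\int_{\p\Omega}\int_{p=1}\frac{|\nu(x)\cdot\nabla p(\xi)|}{|\nabla p(\xi)|}\,dS(\xi)\,dS(x).
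\end{equation}
The number $N(r)$ of the $k_j$ with $|k_j|\le r$ obeys the expected Weyl law $N(r)\sim c_0r^n$. Our first main result, Theorem \ref{thm_mean}, is that
\begin{equation}\label{main1}
\sum_{|k_j|\le r}|\Im k_j|\sim\frac{c_1}{\pi n}\,r^n\log r,\qquad r\to\infty.
\end{equation}
No regularity of $V$ is needed, and $V$ does not appear in the answer. For $P_0=-\Delta$ this says that the mean value of $|\Im k_j|$ is asymptotic to $\ell^{-1}\log r$, where
\begin{equation}\label{ell}
\ell=\frac{|S^{n-1}|\,|\Omega|}{|B^{n-1}|\,|\p\Omega|}
\end{equation}
is the mean length of a chord of $\Omega$. Here $B^{n-1}$ is the unit ball of $\R^{n-1}$, so that $\ell=4|\Omega|/|\p\Omega|$ when $n=3$. It follows that a scatterer with the same transmission eigenvalues as a ball is a ball, whatever the two potentials are (Corollary \ref{cor_inverse}).

Our second main result, Theorem \ref{thm_billiard}, concerns the Laplacian with a smooth potential in a piecewise smooth domain. It shows that the numbers $|\Im k_j|/\log r$ are asymptotically no more spread out than the collision rates of the billiard trajectories in $\Omega$. When the billiard is ergodic this determines the limiting distribution:
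\begin{equation}\label{main2}
\frac1{N(r)}\sum_{|k_j|\le r}\Big|\frac{|\Im k_j|}{\log r}-\frac1\ell\Big|\to0 .
\end{equation}
Thus almost all eigenvalues follow the two curves $\Im k=\pm\ell^{-1}\log\Re k$.

The proof of \eqref{main1} rests on the positivity of \eqref{pencil} for large real $\lambda$, which allows us to compute a determinant of the family on the real axis. The formula obtained is a multidimensional analogue of the Fisher--Hartwig asymptotics \cite{FH} for a symbol with a double zero. The double integral in $c_1$ is the one in Widom's conjecture, proved by Sobolev \cite{So1}, see also \cite{So2}. The model for \eqref{main2} is Sj\"ostrand's theorem on the damped wave equation \cite{Sj}, from which we borrow the idea of averaging along the dynamics by a weight. Logarithmic regions governed by a billiard appear in Galkowski's work on resonances \cite{Ga}.

Two questions are left open. For a non-ergodic billiard we obtain the mean value and a bound on the distribution, but not the distribution itself. Also, the acoustic problem is not covered, since its family is not positive on the real axis.

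The paper is organized as follows. In Section 2 we introduce the determinant, and in Section 3 we estimate it away from the positive axis. In Section 4 we show that the potential does not affect its leading boundary term, which is then computed in Section 5. Section 6 contains the proof of \eqref{main1} and the application to the inverse problem. Section 7 deals with the billiard.

\section{A determinant for the interior transmission problem}

Throughout, $r$ is large and constants are independent of $r$. We write $\|\cdot\|$ for the $L^2$-norm and the operator norm, and $\|\cdot\|_1$ for the trace norm. A function $a(\xi)$ and the operator $a(D)$ are denoted by the same letter. We dilate by the factor $r$ and set
\[
\Omega_r=r\Omega,\quad d(x)=\dist(x,\R^n\setminus\Omega_r),\quad p_r(\xi)=r^{-m}P_0(r\xi),\quad \eps=r^{-m},\quad z=r^{-m}\lambda .
\]
Let $q(x)=1/V(x/r)$ in $\Omega_r$ and $q=1$ elsewhere. We regard $H=H^m_0(\Omega_r)$ as a closed subspace of $H^m(\R^n)$. If $\mathcal A:H^m(\R^n)\to H^{-m}(\R^n)$ is bounded, then $[\mathcal A]$ is the operator on $H$ given by $([\mathcal A]u,u')_H=\langle\mathcal Au,u'\rangle$.

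If $\tilde S$ is invertible and $S-\tilde S$ is of trace class, we write $\Det(S,\tilde S)=\det(S\tilde S^{-1})$. We shall use the following rules, see \cite{Si}:
\begin{gather}
\Det(S_1S_2,\tilde S_1\tilde S_2)=\Det(S_1,\tilde S_1)\Det(S_2,\tilde S_2),\label{mult}\\
\frac{d}{ds}\log\Det(S,\tilde S)=\tr\Big(S^{-1}\frac{dS}{ds}-\tilde S^{-1}\frac{d\tilde S}{ds}\Big),\label{deriv}\\
\tr(UW-\tilde U\tilde W)=\tr(WU-\tilde W\tilde U).\label{cyc}
\end{gather}
In \eqref{cyc} the differences $U-\tilde U$ and $W-\tilde W$ are of trace class, and the identity follows from $UW-\tilde U\tilde W=(U-\tilde U)W+\tilde U(W-\tilde W)$.

Fix a large constant $\Lambda$ and a function $0\le\kappa\in C_0^\infty(\R^n)$ with $p_r+\kappa\ge\Lambda$ for all large $r$. For $|z|\le3$ put
\[
A=p_r-z,\quad \tilde A=p_r+\kappa-z,\quad T(z)=[AqA+\eps A],\quad \tilde T(z)=[\tilde Aq\tilde A+\eps\tilde A].
\]
Up to a constant factor, $T(z)$ is the dilated family \eqref{pencil}. Since $\|zu\|\le3\Lambda^{-1}\|(p_r+\kappa)u\|$, we can choose $\Lambda$, depending on the bounds for $V$, so that $\Re\tilde T(z)\ge c>0$. By the next lemma $T-\tilde T$ is of trace class. Therefore
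\[
\mathcal D(z)=\Det(T(z),\tilde T(z))
\]
is holomorphic for $|z|<3$. Its zeros, with multiplicities, are the points $z_j=r^{-m}\lambda_j$, see \cite{GS}. They are symmetric about the real axis, because $T(\bar z)=T(z)^*$.

Let $\mathcal R$ be the class of families of operators $K=K_r$ whose norms are polynomially bounded in $r$ and whose singular values satisfy $\sum_{j>Cr^n}s_j(K)=\mathcal O(r^{-\infty})$ for some $C$. This class is stable under sums, adjoints, and products with polynomially bounded operators, and
\begin{equation}\label{Rtrace}
\|K\|_1\le Cr^n\|K\|+C,\qquad K\in\mathcal R .
\end{equation}

Since $\Omega$ is Lipschitz, the $R$-neighborhood of $\p\Omega_r$ can be covered by $C(1+r/R)^{n-1}$ balls of radius $R$. We use this without further comment.

\begin{lem}\label{lem_trace}
Let $f\in C_0^\infty(\R^n)$. Then $f(D)1_{\Omega_r}\in\mathcal R$, and
\[
\|f(D)1_{\{0<d\le1\}}\|_1+\|1_{\{d\le1\}}f(D)1_{\Omega_r}\|_1\le Cr^{n-1}\|f\|_{C^N},
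\]
where $N$ depends only on $n$, and $C$ only on $\Omega$ and $\supp f$.
\end{lem}

\begin{proof}
The kernel of $f(D)$ is a Schwartz function of $x-x'$. For unit cubes $Q,Q'$, the norm $\|1_{Q'}f(D)1_Q\|_1$ therefore decays faster than any power of their distance, with constants controlled by derivatives of $f$. Summation over the cubes gives the estimate.

Let $\psi\in C_0^\infty(\R^n)$ be equal to $1$ near $\overline\Omega$. In the same way, $(1-\psi(\cdot/r))f(D)1_{\Omega_r}$ has trace norm $\mathcal O(r^{-\infty})$. Expand $\psi(\cdot/r)f(D)u$ in a Fourier series on a cube of side $Cr$. If $\dist(\xi,\supp f)\ge1$, the coefficient at the frequency $\xi$ is $\mathcal O((r\langle\xi\rangle)^{-\infty})\|u\|$. There are $\mathcal O(r^n)$ other frequencies.
\end{proof}

From now on $I$ denotes a compact subinterval of $(0,2)$. The next lemma is a uniform version of H\"ormander's inequality \cite{Ho55}, with the same proof.

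\begin{lem}\label{lem_horm}
If $\Re z\in I$, then $\|u\|_{H^m}\le Cr\|Au\|$ for all $u\in H$.
\end{lem}

\begin{proof}
We may assume that $z$ is real and $u\in C_0^\infty(\Omega_r)$. Since $p_r^{(j)}=\p_{\xi_j}p_r$ is equal to $i[A,x_j]$, we have
\[
\|p_r^{(j)}u\|^2=i\langle p_r^{(j)}x_ju,Au\rangle-i\langle x_jAu,p_r^{(j)}u\rangle\le Cr\|u\|_{H^m}\|Au\| .
\]
Ellipticity and Euler's identity for $p$ give $|A|^2+|\nabla p_r|^2\ge c\langle\xi\rangle^{2m}$, and the claim follows.
\end{proof}

\section{Estimates away from the positive axis}

The volume term in $\log|\mathcal D|$ and the remainder are
\[
F_0(z)=\frac{2|\Omega_r|}{(2\pi)^n}\int\log|A/\tilde A|\,d\xi,\qquad F(z)=\log|\mathcal D(z)|-F_0(z).
\]
In the disc $|z|<3$ we have
\begin{equation}\label{laplace}
\frac1{2\pi}\Delta F=\sum_j\delta_{z_j}-\frac{2|\Omega_r|}{(2\pi)^n}(p_r)_*(d\xi),
\end{equation}
and the last measure is carried by the half-line $p_r(\R^n)$, whose endpoint tends to $0$.

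\begin{lem}\label{lem_szego}
Let $\mathcal A:H^m\to H^{-m}$ and $[\mathcal A]^{-1}$ be uniformly bounded. Let $0<\eta\le1$, and let $b(\xi)$ be supported in a fixed compact set, with $|\p^\alpha b|\le C_\alpha\eta^{-|\alpha|}\log(2/\eta)$. Assume that $\|S-[e^b\mathcal Ae^b]\|_1\le Cr^{n-1}$. Then, for some $N$,
\[
\log|\Det(S,[\mathcal A])|-\frac{2|\Omega_r|}{(2\pi)^n}\Re\int b\,d\xi\le C\eta^{-N}r^{n-1}.
\]
If $\eta=1$ and $S^{-1}$ is uniformly bounded, the left hand side is $\mathcal O(r^{n-1})$.
\end{lem}

\begin{proof}
Choose a real $\rho\in C_0^\infty(\Omega_r)$ with uniformly bounded derivatives and $\rho=1$ where $d\ge1$. The operators $K=\rho\, b(D)\rho$ and $K'=\rho\,\bar b(D)\rho$ on $H$ are of trace class and have norm at most $C\log(2/\eta)$. Moreover,
\[
\tr K=\overline{\tr K'}=(2\pi)^{-n}\big(|\Omega_r|+\mathcal O(r^{n-1})\big)\int b\,d\xi .
\]
On $H$ we have $b-K=b\,(1_{\Omega_r}-\rho)+(1-\rho)b\rho$, and
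\[
e^be^{-K}-1=\int_0^1e^{sb}(b-K)e^{-sK}\,ds .
\]
By Lemma \ref{lem_trace}, this operator from $H$ to $H^m(\R^n)$ has trace norm at most $C\eta^{-N}r^{n-1}$. The same holds for $e^{\bar b}e^{-K'}-1$. Thus, with a larger $N$,
\[
(e^{-K'})^*Se^{-K}[\mathcal A]^{-1}=1+R,\qquad\|R\|_1\le C\eta^{-N}r^{n-1}.
\]
Taking determinants we get $e^{-2\tr K}\Det(S,[\mathcal A])=\det(1+R)$, and $|\det(1+R)|\le e^{\|R\|_1}$. Under the additional assumptions $(1+R)^{-1}=1-R(1+R)^{-1}$ is uniformly bounded, and its determinant is estimated in the same way.
\end{proof}

\begin{prop}\label{prop_off}
If $|z|<2$ and $\eta=\min(1,\dist(z,p_r(\R^n)))>0$, then $F(z)\le C\eta^{-N}r^{n-1}$. Every compact subset of $(-2,0)$ has a complex neighborhood, independent of $r$, in which $\mathcal D\ne0$ and $F=\mathcal O(r^{n-1})$.
\end{prop}

\begin{proof}
Let $b=\log A-\log\tilde A$, with the principal branches, and $\mathcal A=\tilde Aq\tilde A+\eps\tilde A$. Then $\supp b\subset\supp\kappa$, and $T-[e^b\mathcal Ae^b]=\eps[A\kappa/\tilde A]$ has trace norm $\mathcal O(\eps r^n)$. So Lemma \ref{lem_szego} applies. Near a compact subset of $(-2,0)$ we have $\Re T(z)\ge c>0$, which gives the second statement.
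\end{proof}

\section{Independence of the potential}

In this section $z=E+iy$ with $E\in I$ and $|y|\le1$. For a self-adjoint operator $Q$ on $L^2(\R^n)$ with $C^{-1}\le Q\le C$, we set
\[
\Phi(Q,z)=\log\Det([A^*QA],[\tilde A^*Q\tilde A]).
\]
Both operators are positive definite, the first one by Lemma \ref{lem_horm}. We shall show that $\Phi$ hardly depends on $Q$. The reason is that the equation $A^*v=0$ has essentially only $\mathcal O(r^{n-1})$ solutions which are not confined to the boundary.

\begin{lem}\label{lem_local}
There is $\vartheta\in(0,1/2)$ with the following property. Let $R\ge1$, and consider the restriction map from the $L^2$-solutions of $A^*v=0$ in a ball $B(x_0,R)$ to $H^m(B(x_0,\vartheta R))$. Its singular values satisfy $s_j\le C2^{-l}$ whenever $l\ge R$ is an integer and $j>Cl^{n-1}$. In particular its trace norm is $\mathcal O(R^{n-1})$.
\end{lem}

\begin{proof}
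The map is uniformly bounded by interior regularity, so we may assume that $l$ is large. The interior elliptic estimate on balls of radius $s\le1$ gives
\[
\|\nabla v\|_{L^2(B(x_0,R'-s))}\le Cs^{-1}\|v\|_{L^2(B(x_0,R'))}.
\]
Derivatives of $v$ are again solutions. We iterate this bound $l+n$ times with $s=R/(4(l+n))$ and use the Sobolev embedding to get
\[
\sup_{B(x_0,R/2)}|\p^\alpha v|\le(Cl/R)^{l+n}\|v\|_{L^2(B(x_0,R))},\qquad|\alpha|=l .
\]
Suppose that all derivatives of $v$ of order less than $l$ vanish at $x_0$. Then Taylor's formula bounds the norm of $v$ in $H^m(B(x_0,\vartheta R))$ by $l^C(C\vartheta)^{l-m}\|v\|$, which is at most $C2^{-l}\|v\|$ for small $\vartheta$. Since $D_n^m$ has a non-zero coefficient in $A^*$, it suffices to impose $\p^\alpha v(x_0)=0$ for $|\alpha|<l$ and $\alpha_n<m$. These are $\mathcal O(l^{n-1})$ conditions.
\end{proof}

\begin{lem}\label{lem_global}
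Let $\Pi_0$ be the orthogonal projection in $L^2(\R^n)$ onto
\[
(AH)^\perp=\{v:A^*v=0\text{ in }\Omega_r\}.
\]
Then $\|1_{\Omega_r}\kappa\Pi_0\|_1\le Cr^{n-1}\log\log r$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_trace} it suffices to estimate $\|1_{\{d>1\}}\Pi_0\|_1$. For $1\le R\le r$, the layer $\{R<d\le2R\}$ is covered by $\mathcal O((r/R)^{n-1})$ balls of radius $\vartheta R$ centered in it. By Lemma \ref{lem_local} it contributes $\mathcal O(r^{n-1})$. Let $R_1=C_1\log r$. The region $\{1<d\le2R_1\}$ is covered by $\mathcal O(\log\log r)$ such layers.

For the rest, choose $0\le\rho\le1$ with bounded derivatives, equal to $0$ for $d\le R_1$ and to $1$ for $d\ge2R_1$. If $v\in(AH)^\perp$, then $\rho v\in H$ and $A^*(\rho v)=[A^*,\rho]v$. By Lemma \ref{lem_horm}, $\rho v$ is obtained from $[A^*,\rho]v$ by an operator of norm $\mathcal O(r)$. The commutator depends boundedly on the restrictions of $v$ to the balls covering $\{R_1<d\le2R_1\}$. Hence Lemma \ref{lem_local} shows that $\rho\Pi_0$ is the sum of an operator of rank $\mathcal O(r^{n-1})$ and one of trace norm at most
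\[
Cr^n\sum_{l\ge R_1}l^{n-1}2^{-l}\le1,
\]
if $C_1$ is large. As $\|\rho\Pi_0\|\le1$, it follows that $\|\rho\Pi_0\|_1=\mathcal O(r^{n-1})$.
\end{proof}

\begin{prop}\label{prop_weight}
We have $\Phi(Q,z)=\Phi(1,z)+\mathcal O(r^{n-1}\log\log r)$.
\end{prop}

\begin{proof}
Let $Q_s=1-s+sQ$, $0\le s\le1$. Consider $X=Q_s^{1/2}A$ and $\tilde X=Q_s^{1/2}\tilde A$ as operators from $H$ to $L^2(\R^n)$. Let $\Pi=X(X^*X)^{-1}X^*$ and $\tilde\Pi$ be the orthogonal projections onto their ranges. By \eqref{deriv} and \eqref{cyc},
\[
\frac d{ds}\Phi(Q_s,z)=\tr\big(Q_s^{-1}(Q-1)(\Pi-\tilde\Pi)\big).
\]
So we have to estimate the trace norm of $\Pi-\tilde\Pi=\Pi(1-\tilde\Pi)-(1-\Pi)\tilde\Pi$.

The two terms on the right have the same non-zero singular values. Indeed, let $B$ be the map $\Pi:\tilde XH\to XH$. The squares of these singular values are the non-zero eigenvalues of $1-BB^*$ and of $1-B^*B$, respectively. The operator $B$ is Fredholm of index zero, since $X^*\tilde X$ is a compact perturbation of $\tilde X^*\tilde X$. Hence $BB^*$ and $B^*B$ are unitarily equivalent.

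Now $\tilde X$ has a uniformly bounded left inverse, and for $u\in H$,
\[
\|(1-\Pi)\tilde Xu\|\le C\dist(\tilde Au,AH)=C\|\Pi_0\kappa u\| .
\]
Therefore $\|(1-\Pi)\tilde\Pi\|_1\le C\|\Pi_0\kappa1_{\Omega_r}\|_1$, and we apply Lemma \ref{lem_global}.
\end{proof}

\section{Asymptotics on the positive axis}

Fix $\theta\in C_0^\infty(\R^n)$ with $0\le\theta\le1$ and $\theta=1$ on $\supp\kappa$. For $E\in I$ and $0\le y\le1$, let
\[
a_y=(p_r-E)^2+y^2\theta^2,\qquad a_y[u]=\langle a_yu,u\rangle .
\]
Note that $a_y\ge y^2$. When $y>0$ we introduce
\[
g(x)=\sup_{0\neq u\in H}\frac{|\theta(D)u(x)|^2}{a_y[u]},\qquad g_\infty=(2\pi)^{-n}\int\frac{\theta^2}{a_y}\,d\xi .
\]
Using a basis of $H$ which is orthonormal for the form $a_y$, we see that
\begin{equation}\label{trg}
\tr([a_y]^{-1}[\theta^2])=\int_{\R^n}g(x)\,dx .
\end{equation}
The function $u_x$ with Fourier transform $e^{-ix\cdot\xi}\theta/a_y$ represents the functional $u\mapsto\theta(D)u(x)$ with respect to the form $a_y$ on $H^m(\R^n)$. Hence $a_y[u_x]=g_\infty$ and
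\begin{equation}\label{distg}
g_\infty-g(x)=\min_{u\in H}a_y[u_x-u].
\end{equation}

\begin{lem}\label{lem_g}
For $0<y\le1$ we have
\[
0\le g_\infty-g(x)\le\frac{C}{y(1+yd(x))^2},\qquad\int_{\R^n\setminus\Omega_r}g\,dx\le Cr^{n-1}y^{-3/2}.
\]
\end{lem}

\begin{proof}
By the coarea formula, $\int_{\supp\theta}a_y^{-j}d\xi\le Cy^{1-2j}$ for $j\ge1$. In particular $g\le g_\infty\le C/y$, which gives the first bound when $d=d(x)\le1/y$. Plancherel's theorem also gives
\[
\big\||\cdot-x|\,\p^\alpha u_x\big\|^2\le C_\alpha y^{-5},\qquad\big\||\cdot-x|\,(p_r-E)u_x\big\|^2\le Cy^{-3}.
\]
If $d>1/y$, take $u=\rho u_x$ in \eqref{distg}, where $\rho\in C_0^\infty(B(x,d))$ is a standard cutoff equal to $1$ on $B(x,d/2)$. We get $a_y[(1-\rho)u_x]\le C(d^{-2}y^{-3}+d^{-4}y^{-5})$, as required.

Since the kernel of $\theta(D)$ decays rapidly, $g(x)\le C_Ny^{-2}(1+\dist(x,\Omega_r))^{-N}$ for all $N$. We use this where $\dist(x,\Omega_r)>y^{-1/(2n)}$, and $g\le C/y$ in the rest of $\R^n\setminus\Omega_r$, which has measure $\mathcal O(r^{n-1}y^{-1/2})$.
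\end{proof}

We say that a sequence of sets converges to an open half-space if it eventually contains each compact subset of the half-space, and eventually avoids each compact set disjoint from its closure.

\begin{lem}\label{lem_limit}
Consider a sequence along which $r\to\infty$, $y\to0$, $E\to E_0$, and $y(\Omega_r-x)$ converges to $\{X:X\cdot\nu<t\}$, where $|\nu|=1$ and $t>0$. Then
\[
y(g_\infty-g(x))\to\frac1{2(2\pi)^{n-1}}\int_{p=E_0}\exp\Big(-\frac{2t}{|\nu\cdot\nabla p|}\Big)\frac{dS}{|\nabla p|},
\]
where the exponential is zero if $\nu\cdot\nabla p=0$.
\end{lem}

\begin{proof}
We translate $x$ to the origin. Equip $\Sigma=\{p=E_0\}$ with the measure $(2\pi)^{1-n}dS/|\nabla p|$, and let $\mathcal H=L^2(\Sigma;H^1(\R_s))$. Put $v(\xi)=\nu\cdot\nabla p(\xi)$, and let $\mathcal H_0$ consist of the $U\in\mathcal H$ which vanish where $sv(\xi)>t$. Dilating in $s$, truncating and mollifying, we see that $C_0^\infty(\{sv<t\})$ is dense in $\mathcal H_0$.

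Let $U_0=e^{-|s|}/2$. Its component orthogonal to $\mathcal H_0$ is $\frac12e^{-t/|v|}e^{-|s-t/v|}$ where $v\ne0$, and zero elsewhere. So the asserted limit is $\dist(U_0,\mathcal H_0)^2$.

Given $U\in C_0^\infty(\Sigma\times\R)$, extend it smoothly to $\R^n\times\R$, with support close to the original one, and define $e_U$ by
\[
\hat{e_U}(\xi)=\int U(\xi,s)\,e^{-is(p_r(\xi)-E)/y}\,ds .
\]
Integration by parts in $\xi$ shows that $e_U(x')$ and its derivatives are $\mathcal O((|x'|+1/y)^{-\infty})$, provided that $yx'$ stays outside a fixed neighborhood of the set $\{s\nabla p(\xi):(\xi,s)\in\supp U\}$.

Suppose first that $U$ is supported in $\{sv<t\}$. Then $e_U$ differs from an element of $H$ by $\mathcal O(y^\infty)$ in $H^m$. The coarea formula, the substitution $\sigma=(p_r-E)/y$ and Plancherel's theorem in $\sigma$ give
\[
y\,a_y[u_0-y^{-2}e_U]\to\|U_0-U\|_{\mathcal H}^2 .
\]
Here we used that the Fourier transform of $U_0$ is $(1+\sigma^2)^{-1}$. By \eqref{distg}, the upper limit of $y(g_\infty-g(0))$ is at most $\dist(U_0,\mathcal H_0)^2$.

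Next let $W\in C_0^\infty(\{sv>t\})$, viewed as a functional on $\mathcal H$ through the $L^2$ pairing. The same computation gives
\[
y\langle u_0,e_W\rangle\to\langle U_0,W\rangle,\qquad y\langle a_y^{-1}e_W,e_W\rangle\to\|W\|_{\mathcal H^*}^2 .
\]
The minimizer $u$ in \eqref{distg} satisfies $\|u\|^2\le y^{-2}g_\infty$, so that $\langle u,e_W\rangle=\mathcal O(y^\infty)$. The Cauchy--Schwarz inequality, applied to $\langle u_0-u,e_W\rangle$, now shows that the lower limit of $y(g_\infty-g(0))$ is at least $|\langle U_0,W\rangle|^2/\|W\|^2_{\mathcal H^*}$. Since $\mathcal H_0$ is the common kernel of the functionals $W$, the supremum of this quotient is $\dist(U_0,\mathcal H_0)^2$.
\end{proof}

\begin{prop}\label{prop_Phi}
Uniformly for $z=E+iy$ with $E\in I$ and $|y|\le Cr^{-1}\log r$,
\[
\Phi(q,z)=F_0(z)+\big(c_1E^{(n-1)/m}+o(1)\big)r^{n-1}\log r .
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop_weight} we may replace $q$ by the multiplier $Q=a_{|y|}/|A|^2$, defined to be $1$ on $\supp\kappa$. We may then assume that $y\ge0$. With $\tilde a_y=(p_r+\kappa-E)^2+y^2\theta^2$,
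\[
\Phi(Q,z)=\log\Det([a_y],[a_1])+\log\Det([a_1],[\tilde a_y]).
\]
Lemma \ref{lem_szego} applies to the last term, with $b=\frac12\log(a_1/\tilde a_y)$. Since $a_y/\tilde a_y=|A/\tilde A|^2$, we get $\Phi(Q,z)=F_0(z)+G(y)+\mathcal O(r^{n-1})$, where
\[
G(y)=\log\Det([a_y],[a_1])-\frac{|\Omega_r|}{(2\pi)^n}\int\log\frac{a_y}{a_1}\,d\xi .
\]
The function $G$ is continuous on $[0,1]$ and $G(1)=0$. By \eqref{trg}, $G'(y)=2y(\int g\,dx-|\Omega_r|g_\infty)$ for $y>0$. Thus Lemma \ref{lem_g} gives
\begin{equation}\label{Gint}
G(y)=r^{n-1}\int_y^1\gamma(y')\frac{dy'}{y'}+\mathcal O(r^{n-1}),\qquad\gamma(y)=\frac{2y^2}{r^{n-1}}\int_{\Omega_r}(g_\infty-g)\,dx,
\end{equation}
and $0\le\gamma(y)\le C\min(1,ry)$. It remains to prove that
\begin{equation}\label{gamma}
\gamma(y)\to c_1E_0^{(n-1)/m}\qquad\text{whenever}\quad y\to0,\ ry\to\infty,\ E\to E_0 .
\end{equation}
Indeed, the integral in \eqref{Gint} is then $(c_1E^{(n-1)/m}+o(1))\log r$ for $0\le y\le Cr^{-1}\log r$.

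The region $d\ge cr$ contributes $\mathcal O(1/(ry))$ to $\gamma(y)$. Near the boundary we use a partition of unity, and coordinates in which $\Omega$ is given by $x_n<f(x')$ with $f$ Lipschitz. Write
\[
x=r(x',f(x'))-y^{-1}se_n,\quad s>0,\qquad dx=r^{n-1}y^{-1}dx'\,ds .
\]
If $f$ is differentiable at $x'$, which is true almost everywhere, then $y(\Omega_r-x)$ converges to $\{X\cdot\nu<t\}$ with $t=s\nu_n$. Moreover, $dx'\,ds=dS\,dt$ and $y(g_\infty-g(x))\le C(1+s)^{-2}$. By Lemma \ref{lem_limit} and dominated convergence,
\[
\gamma(y)\to\frac1{(2\pi)^{n-1}}\int_{\p\Omega}\int_{p=E_0}\int_0^\infty e^{-2t/|\nu\cdot\nabla p|}\,dt\,\frac{dS(\xi)}{|\nabla p|}\,dS(x).
\]
By \eqref{consts} and the homogeneity of $p$, this is \eqref{gamma}.
\end{proof}

\begin{prop}\label{prop_axis}
For $E\in I$ and large $r$ the operator $T(E)$ is positive definite, and uniformly on $I$,
\[
F(E)=\big(c_1E^{(n-1)/m}+o(1)\big)r^{n-1}\log r .
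\]
\end{prop}

\begin{proof}
Let $T_s=[AqA+sA]$ and $\tilde T_s=[\tilde Aq\tilde A+s\tilde A]$, $0\le s\le\eps$. Since $\eps r\to0$, Lemma \ref{lem_horm} gives $T_s\ge c[A^2]$. If $\iota:H\to L^2(\R^n)$ is the inclusion, then \eqref{deriv} and \eqref{cyc} give
\[
\frac d{ds}\log\Det(T_s,\tilde T_s)=\tr(AT_s^{-1}\iota^*-\tilde A\tilde T_s^{-1}\iota^*).
\]
The operator on the right belongs to $\mathcal R$, because $\tilde A-A=\kappa$. Its norm is $\mathcal O(r)$, since $u=T_s^{-1}\iota^*f$ satisfies $c\|Au\|^2\le\|f\|\|u\|\le Cr\|f\|\|Au\|$. By \eqref{Rtrace},
\[
\log\mathcal D(E)=\Phi(q,E)+\mathcal O(\eps r^{n+1})=\Phi(q,E)+\mathcal O(r^{n-1}),
\]
and we apply Proposition \ref{prop_Phi}.
\end{proof}

\section{The mean value of the imaginary parts}

Let $\mathbb D^*=\{0<|z|<2\}$ and $f_r=F/(r^{n-1}\log r)$.

\begin{lem}\label{lem_L1}
On each compact subset of $\mathbb D^*$, the functions $f_r$ are uniformly bounded from above for large $r$, and $f_r\to0$ in $L^1$.
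\end{lem}

\begin{proof}
Consider first the slit disc $\mathbb D^*\setminus(0,2)$. On its compact subsets $f_r$ is subharmonic for large $r$, and $f_r\le o(1)$ by Proposition \ref{prop_off}. Also $f_r(-1)\to0$. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{HoI}, every sequence of the $f_r$, $r\to\infty$, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $f\le0$ with $f(-1)=0$. By the maximum principle $f=0$.

It remains to consider a small disc $B(E,\varrho)$ with $0<E<2$. By Proposition \ref{prop_axis}, $f_r<C_0$ on the real axis near this disc, for some $C_0>0$. Hence $f=\max(f_r,C_0)$ is continuous and subharmonic near the closed disc, and $f\le C|\Im z|^{-N}$ by Proposition \ref{prop_off}.

We now use a classical argument, cf.\ \cite{Do}. Let $z_0$ maximize $(\varrho-|z-E|)^Nf(z)$ in the disc, and put $s=(\varrho-|z_0-E|)/2$. Then $f\le2^Nf(z_0)$ in $B(z_0,s)$. Take the mean value over $B(z_0,s)$, treating the strip $|\Im z|<\eta s$ separately. This gives
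\[
f(z_0)\le2^{N+1}\eta f(z_0)+C(\eta s)^{-N}.
\]
With $\eta=2^{-N-2}$ we get $s^Nf(z_0)\le C$. So $f_r\le C$ in $B(E,\varrho/2)$.

Finally, by the first part of the proof there is a point $z_r$ close to $E+i\varrho/8$ with $f_r(z_r)\ge-1$. For small $y>0$, the function $C-f_r$ is non-negative and superharmonic near the closed upper half-disc with center $E+iy$ and radius $\varrho/4$. Comparing its value at $z_r$ with the Poisson integral, we find
\[
\int_{|E'-E|<\varrho/8}(C-f_r(E'+iy))\,dE'\le C'
\]
uniformly in $y$ and $r$. The same holds for $y<0$. Thus the strip $|\Im z|<\eta$ contributes $\mathcal O(\eta)$ to the $L^1$-norm of $f_r$ near $E$.
\end{proof}

\begin{thm}\label{thm_mean}
Let $\Omega$ be a bounded Lipschitz domain, let $V\in L^\infty(\Omega)$ be real with $\operatorname{ess\,inf}V>0$, and let $P_0$ be as in the introduction. Then only finitely many transmission eigenvalues are real. With the constants \eqref{consts}, we have, as $r\to\infty$,
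\[
N(r)=(c_0+o(1))\,r^n,\qquad\sum_{|k_j|\le r}|\Im k_j|=\Big(\frac{c_1}{\pi n}+o(1)\Big)r^n\log r .
\]
\end{thm}

\begin{proof}
The first statement follows from Propositions \ref{prop_off} and \ref{prop_axis}. By \eqref{laplace} and Lemma \ref{lem_L1}, the measures $r^{-n}\sum\delta_{z_j}$ converge vaguely in $\mathbb D^*$ to $2(2\pi)^{-n}|\Omega|\,p_*(d\xi)$. Hence $N(r)-N(r/2)\sim c_0(1-2^{-n})r^n$, and a dyadic summation gives the Weyl law.

Let $\varphi\in C_0^\infty(\mathbb D^*)$ and $y=\Im z$. The Laplacian of $|y|\varphi$ is $2\varphi\,\delta(y)$ plus a bounded function with compact support. We integrate $|y|\varphi$ against \eqref{laplace}. The second measure there is carried by the real axis and does not contribute. Green's formula and Lemma \ref{lem_L1} give
\[
\frac1{r^{n-1}\log r}\sum_j|\Im z_j|\,\varphi(z_j)=\frac1\pi\int_\R\varphi f_r\,dE+o(1).
\]
By Propositions \ref{prop_off} and \ref{prop_axis}, we conclude that
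\begin{equation}\label{vague}
\frac1{r^{n-1}\log r}\sum_j|\Im z_j|\,\delta_{z_j}\to\frac{c_1}\pi1_{(0,2)}(E)E^{(n-1)/m}\,dE
\end{equation}
vaguely in $\mathbb D^*$.

The function $|\Im z^{1/m}|/|\Im z|$ is continuous away from $(-\infty,0]$, with the value $m^{-1}E^{1/m-1}$ at $E>0$. By Proposition \ref{prop_off}, a fixed neighborhood of $[-1,-2^{-m}]$ contains no $z_j$. We may therefore integrate this function against \eqref{vague} over $2^{-m}<|z|\le1$. Since $k_j=rz_j^{1/m}$, we get
\[
\sum_{r/2<|k_j|\le r}|\Im k_j|\sim\frac{c_1}{\pi n}(1-2^{-n})\,r^n\log r .
\]
A dyadic summation completes the proof.
\end{proof}

\begin{cor}\label{cor_inverse}
Let $P_0=-\Delta$, and let $(\Omega,V)$ and $(\Omega',V')$ satisfy the assumptions of Theorem \ref{thm_mean}. If they have the same transmission eigenvalues, with multiplicities, then $|\Omega|=|\Omega'|$ and $|\p\Omega|=|\p\Omega'|$. If moreover $\Omega'$ is a ball, then $\Omega$ is a translate of $\Omega'$.
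\end{cor}

\begin{proof}
The eigenvalues determine $c_0$ and $c_1=(2\pi)^{1-n}|B^{n-1}|\,|\p\Omega|$. The last statement is the case of equality in the isoperimetric inequality.
\end{proof}

\begin{rem}
For general $P_0$, the constant $c_1$ is an anisotropic perimeter of $\Omega$. By Wulff's theorem \cite{FM}, it is minimized at fixed volume only by the translates of one convex body, whose support function is a multiple of the inner integral in \eqref{consts}. This body takes the place of the ball in Corollary \ref{cor_inverse}.
\end{rem}

\begin{rem}
The sign of $\eps$ played no role, and we may also take $\eps=0$. Hence Theorem \ref{thm_mean} holds for uniformly negative potentials, and for the Born transmission eigenvalues of \cite{CCR}, which belong to the family $(P_0-\lambda)V^{-1}(P_0-\lambda)$.
\end{rem}

\section{Transmission eigenvalues and the billiard}

In this section $P_0=-\Delta$ and $0<V\in C^\infty(\overline\Omega)$. We assume that the Lipschitz boundary $\p\Omega$ is of class $C^\infty$ outside a closed set of surface measure zero.

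Let $\mathcal B$ be the set of $\rho=(x,\eta)$, where $x$ lies in the smooth part of $\p\Omega$ and $\eta$ is a tangent vector at $x$ with $|\eta|<1$. Let $\mu$ be the symplectic volume on $\mathcal B$, and set
\[
\omega_\pm(\rho)=\eta\mp\sqrt{1-|\eta|^2}\,\nu(x).
\]
By Crofton's formula and Sard's theorem, for $\rho$ in an open set of full measure the ray from $x$ in the direction $\omega_+$ first returns to $\p\Omega$ at a smooth point, transversally. This defines the chord length $L(\rho)$ and the billiard map $\beta$, which preserves $\mu$. We have
\[
c_1=(2\pi)^{1-n}\mu(\mathcal B),\qquad\int L\,d\mu=|S^{n-1}|\,|\Omega|=\ell\,\mu(\mathcal B),
\]
the second identity being Santal\'o's formula. By Birkhoff's theorem the averages
\[
L_M=\frac1M\sum_{j=0}^{M-1}L\circ\beta^j
\]
converge almost everywhere and in $L^1$ to a function $\bar L>0$. Thus $1/\bar L$ is the number of collisions per unit length along a trajectory.

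Fix $0<s<\sqrt2$ and $t>0$, and put
\[
k=rs+it\log r,\qquad z=(k/r)^2,\qquad h=1/(rs).
\]
Let $\mathcal W\subset L^2(\Omega)$ be a finite dimensional space of solutions of $(\Delta+k^2-V)w=0$. We denote by $J(\mathcal W)$ the product of the singular values of the map
\[
\mathcal W\to L^2(\Omega)\big/(\Delta+k^2)H_0^2(\Omega),\qquad w\mapsto Vw .
\]
The next lemma bounds the determinant in terms of any such space. It allows us to disregard the glancing rays and the singular points of the boundary.

\begin{lem}\label{lem_hadamard}
If $\dim\mathcal W=\mathcal O(r^{n-1})$, then $F(z)\le(c_1s^{n-1}+o(1))r^{n-1}\log r+\log J(\mathcal W)$.
\end{lem}

\begin{proof}
In the dilated variables $T=X_2^*X_1$, where
\[
X_1=q^{1/2}A,\qquad X_2=q^{1/2}(A^*+\eps q^{-1})
\]
act from $H$ to $L^2(\R^n)$. Let $S_j=X_j^*X_j$, and let $\Pi_j$ be the orthogonal projection onto the range of $X_j$. A tilde indicates the same objects with $\tilde A$ in place of $A$. By Lemmas \ref{lem_trace} and \ref{lem_horm}, corresponding objects differ by elements of $\mathcal R$.

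Put $U=S_1^{-1}X_1^*(1-\Pi_2)$ and $W=(1-\Pi_2)X_1$. Then
\[
1-UW=S_1^{-1}T^*S_2^{-1}T,\qquad Z:=1-WU=1-(1-\Pi_2)\Pi_1(1-\Pi_2).
\]
These are the two Schur complements of $\left(\begin{smallmatrix}1&U\\W&1\end{smallmatrix}\right)$, so they have the same relative determinant. By \eqref{mult},
\begin{equation}\label{factor}
|\mathcal D(z)|^2=\Det(S_1,\tilde S_1)\Det(S_2,\tilde S_2)\Det(Z,\tilde Z).
\end{equation}
The logarithm of the first factor is $\Phi(q,z)$. That of the second is $\Phi(q,\bar z)+\mathcal O(r^{n-1})$. Indeed, its derivative in $\eps$ is $2\Re\tr((S_2^{-1}X_2^*-\tilde S_2^{-1}\tilde X_2^*)q^{-1/2})$, which is $\mathcal O(r^{n+1})$ by Lemma \ref{lem_horm} and \eqref{Rtrace}. Since $y=\Im z=\mathcal O(r^{-1}\log r)$, Proposition \ref{prop_Phi} applies to both.

As $\tilde X_1-\tilde X_2=\mathcal O(y)$, we have $1-Cy^2\le\tilde Z\le1$. Hence $Y=\tilde Z^{-1/2}Z\tilde Z^{-1/2}$ satisfies $0\le Y\le1+Cy^2$ and $Y-1\in\mathcal R$. So every compression of $Y$ has determinant at most $\exp(Cy^2r^n+C)\le\exp(Cr^{n-1})$.

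Dilate the elements of $\mathcal W$, extend them by zero, and let $\mathcal W'=q^{-1/2}\mathcal W$. This space is orthogonal to the range of $X_2$. For $w'=q^{-1/2}w\in\mathcal W'$ we thus have
\[
\langle Zw',w'\rangle=\|(1-\Pi_1)w'\|^2\le C\dist(q^{-1}w,AH)^2 .
\]
It follows that the compression of $Y$ to $\tilde Z^{1/2}\mathcal W'$ has determinant at most $C^{\dim\mathcal W}J(\mathcal W)^2$. By Fischer's inequality, $\det Y$ is at most the product of the determinants of the compressions to a subspace and to its orthogonal complement. Hence $\Det(Z,\tilde Z)\le\exp(Cr^{n-1})J(\mathcal W)^2$, and the lemma follows from \eqref{factor}.
\end{proof}

We shall construct $\mathcal W$ by geometrical optics, using the semiclassical calculus with parameter $h$ as in \cite{Zw}. We say that a polynomially bounded family of functions on $\p\Omega$ is \emph{carried} by a compact set $K\subset\mathcal B$ if it is microlocalized to $K$ modulo $\mathcal O(h^\infty)$. If $\chi\in C_0^\infty(\mathcal B;[0,1])$, let $\mathcal E(\chi)$ be the spectral subspace for $[1/2,\infty)$ of a self-adjoint quantization of $\chi$. By the functional calculus:
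\begin{itemize}
\item the unit vectors of $\mathcal E(\chi)$ are carried by $\supp\chi$, uniformly;
\item a family carried by a subset of the interior of $\{\chi=1\}$ lies in $\mathcal E(\chi)$ modulo $\mathcal O(h^\infty)$;
\item $\mu\{\chi=1\}-o(1)\le(2\pi h)^{n-1}\dim\mathcal E(\chi)\le\mu(\supp\chi)+o(1)$.
\end{itemize}

\begin{lem}\label{lem_rays}
For every $M\ge1$ and every small $\delta>0$ there are spaces $\mathcal W$ of dimension $\mathcal O(r^{n-1})$ such that, for large $r$,
\[
\log J(\mathcal W)\le(2\pi h)^{1-n}\log r\,\Big(C_M\delta-\int\min(1,tL_M)\,d\mu\Big).
\]
Here $C_M$ is independent of $\delta$.
\end{lem}

\begin{proof}
In exponents, $C$ denotes constants independent of $\delta$. All constructions below are linear in the boundary data and hold modulo $\mathcal O(h^\infty)$.

\emph{Step 1. Free waves.} Let $\rho_0=(x_0,\eta_0)$ be a point where $\beta$ is defined. For densities $\phi$ on the unit sphere, supported near $\omega_\pm(\rho_0)$, consider the solutions
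\begin{equation}\label{herglotz}
v(x)=h^{(1-n)/2}\int e^{ik(x-x_0)\cdot\omega}\phi(\omega)\,d\omega
\end{equation}
of $(\Delta+k^2)v=0$. The map from $\phi$ to the restriction of $v$ to a hypersurface transversal to $\omega_\pm(\rho_0)$ is a semiclassical Fourier integral operator associated with a canonical transformation. Its phase is $(x-x_0)\cdot\omega$ and its amplitude is $r^{-t(x-x_0)\cdot\omega}$.

If $x$ is close enough to $x_0$, this amplitude and its reciprocal are $\mathcal O(r^\delta)$ with all derivatives. The restriction operator is then $\mathcal O(r^\delta)$ on $L^2$. It has a two-sided microlocal inverse of the same size, because the first step of the parametrix construction leaves an error $\mathcal O(hr^{2\delta})$.

Hence $\rho_0$ has a neighborhood $O$ with the following property. For $g$ carried by $K\subset O$, there are solutions $v_g^\pm$ of the form \eqref{herglotz}, with $\|\phi\|\le r^{C\delta}\|g\|$, which are equal to $g$ on $\p\Omega$ near $x_0$. They are microlocalized on the lines through the points $\rho\in K$ with the directions $\omega_\pm(\rho)$. Shrinking $O$, we also have the following four facts.

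(a) On $\p\Omega$ near $x_0$, $h\p_\nu v_g^\pm$ is obtained from $g$ by a pseudodifferential operator with symbol $\mp i\sqrt{1-|\eta|^2}+\mathcal O(hr^{2\delta})$. The difference of these two symbols is elliptic. So all Cauchy data $(u,h\p_\nu u)$ carried by $K$ are those of a sum $v^+_{g'}+v^-_{g''}$, where $g',g''$ are carried by $K$ and bounded by the data.

(b) Let $\psi$ be a cutoff to a small ball around $x_0$, equal to $1$ near the base of $O$. Then $Yg=(\Delta+k^2)(\psi v_g^-)$ satisfies $\|Yg\|\le h^{-1}r^{C\delta}\|g\|$.

(c) Let $\tau$ be a cutoff to a thin tube around the chords issued from $O$, which protrudes slightly from $\Omega$ at both ends. Then $\tau v_g^+$ solves the Helmholtz equation in $\Omega$ modulo $\mathcal O(h^\infty)$. Its Cauchy data at the far end are carried by $\beta(K)$ and have norm at most $r^{-tL(\rho_0)+C\delta}\|g\|$. Near that end $v_g^+=v^-_{g'}$, where $g'$ is the trace of $v^+_g$ there. This is because both sides have the form \eqref{herglotz} and the restriction is microlocally injective.

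(d) On a compact subset of $\Omega$ near $x_0$, the $L^2$-norm of $v_g^+$ is at least $r^{-C\delta}\|g\|$. To see this, invert the restrictions to the translates $\p\Omega+\sigma\omega_+(\rho_0)$, and integrate over a small interval of $\sigma>0$.

\emph{Step 2. Waves in the potential.} Extend $V$ smoothly. In the tube, solve the transport equations
\[
2i\omega\cdot\nabla e_{j+1}=(V-\Delta)e_j,\qquad e_0=1,
\]
with $e_j=0$ on $\p\Omega$ near $x_0$ for $j\ge1$. Insert an asymptotic sum $e(x,\omega)\sim\sum k^{-j}e_j$ into the integral \eqref{herglotz} for $v_g^+$, and multiply by $\tau$. This gives a solution $w_g$ of $(\Delta+k^2-V)w_g=\mathcal O(h^\infty)$ in $\Omega$.

We have $e-1=\mathcal O(h)$, and $e=1$ on the boundary near $x_0$. Hence, for $\|g\|=1$, the Cauchy data of $w_g-\tau v_g^+$ have norm at most
\begin{equation}\label{mismatch}
h^2r^{C\delta}\ \text{ at the near end},\qquad h\,r^{-tL(\rho_0)+C\delta}\ \text{ at the far end}.
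\end{equation}
Also, (d) remains true for $w_g$.

\emph{Step 3. The weight and the cells.} Let
\[
a=\frac tM\sum_{j=0}^{M-1}(M-1-j)\,L\circ\beta^j,\qquad b=a+\min(1,tL_M).
\]
These functions are bounded and non-negative, and $tL+a\circ\beta=a+tL_M$. Therefore
\begin{equation}\label{weights}
b\le1+a,\qquad b\le tL+a\circ\beta\le tL+tL\circ\beta+a\circ\beta^2 .
\end{equation}
The functions $a$, $b$, $L$ are continuous on an open set of full measure. So we can choose finitely many disjoint open sets $O_i$, each contained in a neighborhood as in Step 1, on which they oscillate by at most $\delta$, and which cover $\mathcal B$ up to measure $\delta$. The objects of Step 1 belonging to $O_i$ will be given the index $i$.

The open sets $O_i\cap\beta^{-1}O_{i'}\cap\beta^{-2}O_{i''}$, indexed by $\alpha=(i,i',i'')$, are disjoint and cover $\mathcal B$ up to measure $3\delta$. Choose cutoffs $\chi_\alpha$ supported in the non-empty ones, such that the sets $\{\chi_\alpha=1\}$ cover $\mathcal B$ up to measure $4\delta$. Put $K_\alpha=\supp\chi_\alpha$. Then choose $\chi_i\in C_0^\infty(O_i)$ equal to $1$ near those of the sets $K_\alpha$, $\beta K_\alpha$, $\beta^2K_\alpha$ which lie in $O_i$. Set $a_i=\sup_{O_i}a$ and $b_\alpha=\inf_{K_\alpha}b$.

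Let $\mathcal E=\bigoplus_\alpha\mathcal E(\chi_\alpha)$. We correct each $w_g$ by $\mathcal O(h^\infty)$ in $L^2(\Omega)$ to an exact solution, using the Dirichlet resolvent of $-\Delta+V$, which has norm at most $1/\Im k^2$. Let $\mathcal W$ be the image of $\mathcal E$ under $(g_\alpha)\mapsto\sum w_{g_\alpha}$.

In the interior of $\Omega$, waves with different $\alpha$ have disjoint wave front sets. After multiplication by a cutoff in $C_0^\infty(\Omega)$, they are thus orthogonal modulo $\mathcal O(h^\infty)$. By (d), the singular values of the map $\mathcal E\to\mathcal W$ are at least $r^{-C\delta}$.

\emph{Step 4. Removing the Cauchy data.} Let $g\in\mathcal E(\chi_\alpha)$, $\|g\|=1$, and let $w_g$ be the function of Step 2, before the correction. In the exponents below, $L$ and $L\circ\beta$ are evaluated at any point of $K_\alpha$.

By (a) and \eqref{mismatch}, the Cauchy data of $w_g-\tau_iv_g^+$ at the near end are those of $v^-_{g_0}+v^+_{g_1}$, with $\|g_0\|+\|g_1\|\le h^2r^{C\delta}$. The data of $w_g-\tau_iv^+_{g+g_1}$ at the far end are those of $v^-_{g_2}+v^+_{g_3}$, formed in the cell $O_{i'}$, with $\|g_2\|+\|g_3\|\le hr^{-tL+C\delta}$. By (c), at the end of the next chord $v^+_{g_3}=v^-_{g_4}$, formed in $O_{i''}$, with $\|g_4\|\le hr^{-tL-tL\circ\beta+C\delta}$.

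Consequently the function
\[
w_g-\tau_iv^+_{g+g_1}-\psi_iv^-_{g_0}-\psi_{i'}v^-_{g_2}-\tau_{i'}v^+_{g_3}+\psi_{i''}v^-_{g_4}
\]
has Cauchy data $\mathcal O(h^\infty)$, and it vanishes near the singular part of $\p\Omega$. So it belongs to $H_0^2(\Omega)$ modulo $\mathcal O(h^\infty)$. Applying $\Delta+k^2$, we obtain
\begin{equation}\label{three}
Vw_g\equiv Y_ig_0+Y_{i'}g_2-Y_{i''}g_4+\mathcal O(h^\infty)\quad\text{modulo }(\Delta+k^2)H^2_0(\Omega).
\end{equation}
Here we may take $g_0\in\mathcal E(\chi_i)$, $g_2\in\mathcal E(\chi_{i'})$ and $g_4\in\mathcal E(\chi_{i''})$. By \eqref{weights},
\begin{equation}\label{sizes}
r^{-a_i}\|g_0\|+r^{-a_{i'}}\|g_2\|+r^{-a_{i''}}\|g_4\|\le h\,r^{-b_\alpha+C\delta}.
\end{equation}

\emph{Step 5. The product of the singular values.} By (b), \eqref{three} and \eqref{sizes}, the map $(g_\alpha)\mapsto\sum Vw_{g_\alpha}$ from $\mathcal E$ to the quotient space can be written as $B_1D_aB_2D_b$. Here $D_b$ multiplies $\mathcal E(\chi_\alpha)$ by $r^{-b_\alpha}$. The operator $D_a$ acts on $\bigoplus_i\mathcal E(\chi_i)\oplus L^2(\Omega)$. It multiplies $\mathcal E(\chi_i)$ by $r^{a_i}\ge1$, and is the identity on the last summand, which receives the error in \eqref{three}. The operators $B_1$, $B_2$ have norms at most $r^{C\delta}$.

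We take exterior powers of order $\dim\mathcal E$ and use the lower bound from Step 3. This gives
\[
\frac{\log J(\mathcal W)}{\log r}\le C\delta\dim\mathcal E+\sum_ia_i\dim\mathcal E(\chi_i)-\sum_\alpha b_\alpha\dim\mathcal E(\chi_\alpha).
\]
The right hand side is at most $(2\pi h)^{1-n}(\int(a-b)\,d\mu+C_M\delta)$, which is the claim.
\end{proof}

\begin{thm}\label{thm_billiard}
Let $P_0=-\Delta$ and $0<V\in C^\infty(\overline\Omega)$, where $\Omega$ is a bounded Lipschitz domain whose boundary is smooth outside a closed set of surface measure zero. Then for every convex Lipschitz function $\Psi$ on $[0,\infty)$,
\begin{equation}\label{convex}
\limsup_{r\to\infty}\frac1{N(r)}\sum_{|k_j|\le r}\Psi\Big(\frac{|\Im k_j|}{\log r}\Big)\le\frac{\int\Psi(1/\bar L)\,\bar L\,d\mu}{\int\bar L\,d\mu}.
\end{equation}
If the billiard in $\Omega$ is ergodic, or more generally if $\bar L$ is constant almost everywhere, then \eqref{main2} holds.
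\end{thm}

\begin{proof}
We combine Lemmas \ref{lem_hadamard} and \ref{lem_rays}, and let first $\delta\to0$ and then $M\to\infty$. With $y_r=tr^{-1}\log r$, this gives
\begin{equation}\label{upper}
\limsup_{r\to\infty}f_r\big((s+iy_r)^2\big)\le\frac{s^{n-1}}{(2\pi)^{n-1}}\int(1-t\bar L)_+\,d\mu,\qquad0<s<\sqrt2 .
\end{equation}
Let $\zeta=z^{1/2}$, so that $\zeta_j=k_j/r$, and let $\varphi(\zeta)\ge0$ be a test function supported near a compact subinterval of $(0,\sqrt2)$. We apply Green's formula to $f_r(\zeta^2)$ and $(\Im\zeta-y_r)_+\varphi$. As in the proof of Theorem \ref{thm_mean}, Lemma \ref{lem_L1} gives
\[
\frac1{r^n}\sum_j\Big(\frac{\Im k_j}{\log r}-t\Big)_+\varphi(\zeta_j)=\frac1{2\pi}\int\varphi(s+iy_r)\,f_r\big((s+iy_r)^2\big)\,ds+o(1).
\]
The integrand is bounded from above, so we may use \eqref{upper} and Fatou's lemma.

Take $\varphi\le1$ equal to $1$ near $[\eta,1]$ and supported close to this interval. The eigenvalues with $\eta\le|\zeta_j|\le1$ and $\varphi(\zeta_j)\neq1$ are negligible by \eqref{vague}. Those with $|\zeta_j|<\eta$ contribute $\mathcal O(\eta^n)$ by Theorem \ref{thm_mean}. Adding the conjugate eigenvalues, we get
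\[
\limsup_{r\to\infty}\frac1{r^n}\sum_{|k_j|\le r}\Big(\frac{|\Im k_j|}{\log r}-t\Big)_+\le\frac2{n(2\pi)^n}\int(1-t\bar L)_+\,d\mu .
\]
Since $c_0=2n^{-1}(2\pi)^{-n}\int\bar L\,d\mu$, this is \eqref{convex} for $\Psi(x)=(x-t)_+$.

For affine $\Psi$, Theorem \ref{thm_mean} shows that the limit in \eqref{convex} exists and that equality holds. A general $\Psi$ is an affine function plus an integral of the functions $(x-t)_+$, $t>0$, against a finite positive measure. So \eqref{convex} follows from Fatou's lemma. If $\bar L$ is constant, then $\bar L=\ell$, and the choice $\Psi(x)=|x-1/\ell|$ gives \eqref{main2}.
\end{proof}

\begin{rem}
The ergodicity assumption holds for the stadium \cite{Bu}, for a square with a central disc removed \cite{Sin}, and for a dense $G_\delta$ set of polygons \cite{KMS}.
\end{rem}

\begin{rem}
Without ergodicity, take for $\Psi$ the distance to the closed interval between the essential infimum and the essential supremum of $1/\bar L$. Then \eqref{convex} shows that $|\Im k_j|/\log r$ lies in any given neighborhood of this interval, with $o(N(r))$ exceptions. In particular, almost all transmission eigenvalues satisfy $|\Im k_j|\ge(1-o(1))\log|k_j|/\operatorname{diam}\Omega$.
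\end{rem}

\end{document}
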